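\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{{\mathbb E}}
\renewcommand\Pr{{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\ind{\mathbf{1}}
\newcommand\cI{{\mathcal I}}

\begin{document}
\title{Sharper Janson inequalities for general up-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riordan and Warnke extended Janson's lower tail inequalities from principal
up-sets to arbitrary ones. Under the same hypotheses, we show that two events
need contribute to the dependency term only when they hold for overlapping
reasons; this can turn a trivial bound into an exponentially small one.
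We also find the polynomial factor missing from the tail bound.
In product spaces we reduce the dependency term further. In particular, in
Janson's original setting with all element probabilities at most $1/2$, the lower
tail is at most $5.12$ times the normal tail with the same mean and variance.
\end{abstract}

We work in the setting of Riordan and Warnke~\cite{RW}. Thus $\cI$ is a family of
events in some probability space such that, for all $A,B\in\cI$,
\begin{equation}\label{hyp}
 A\cap B\in\cI,\qquad A\cup B\in\cI \qquad\hbox{and}\qquad \Pr(A\cap B)\ge\Pr(A)\Pr(B).
\end{equation}
By Harris's Lemma~\cite{Harris}, the up-sets in a product space $\{0,1\}^S$ form
such a family. We may assume that $\cI$ contains the empty event and the whole space.
Let $X$ count how many of $A_1,\ldots,A_k\in\cI$ hold, and suppose that $\mu=\E(X)>0$.
The usual measure of dependence is $\Delta=\sum\Pr(A_i\cap A_j)$, the sum being over
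ordered pairs $i\ne j$ for which $A_i$ and $A_j$ are dependent.

To refine this, express each $A_i$ in any way as a finite union
$A_i=B_{i1}\cup B_{i2}\cup\cdots$ of members of $\cI$, which we call its \emph{witnesses}. Let
\[
 F_{ia}=B_{ia}\setminus\bigcup_{b<a}B_{ib}
\]
be the event that $B_{ia}$ is the first witness of $A_i$ that holds, and let $D_{ia}^j$
be the union of those witnesses of $A_j$ that are not independent of $B_{ia}$. Put
\[
 \Delta_*=\sum_i\sum_{j\ne i}\sum_a\Pr(F_{ia}\cap D_{ia}^j)
 \qquad\hbox{and}\qquad \lambda=\frac{\mu^2}{\mu+\Delta_*}.
\]
If every $A_i$ is taken as its own only witness, then $\Delta_*=\Delta$.
As usual, $\phi(x)=(1+x)\log(1+x)-x$, with $0\log0=0$.

\begin{theorem}\label{th1}
For every choice of witnesses,
\begin{equation}\label{i1}
 \Pr(X=0)\le\exp(-\mu+\Delta_*/2).
\end{equation}
Moreover, for $0\le\eps\le1$, reading $4/0$ as $\infty$,
\begin{equation}\label{i2}
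 \Pr\bigl(X\le(1-\eps)\mu\bigr)\le
 \min\left\{1,\frac{4}{\eps\sqrt{(1-\eps)\lambda}}\right\}e^{-\phi(-\eps)\lambda}.
\end{equation}
\end{theorem}

In a product space there is a natural choice of witnesses, and more can be said.
Let $R$ be a random subset of a finite set $S$, containing each $\nu\in S$
independently with probability $p_\nu\in(0,1)$, and let the $A_i$ be up-sets with
$0<\Pr(A_i)<1$. List the minimal sets of $A_i$ as $\alpha_{i1},\alpha_{i2},\ldots$,
in any order, and take $B_{ia}=\{\alpha_{ia}\subseteq R\}$.
Let $T_i$ be the first of these sets contained in $R$, and $U_i$ the union of
all those contained in $R$; both are empty if $A_i$ fails. Then
\[
 \Delta_*=\sum_i\sum_{j\ne i}\Pr(T_i\cap U_j\ne\emptyset)\le\Delta,
\]
since, by the equality case of Harris's Lemma, two up-sets affected by a common
coordinate are dependent.

Fix any $0<p\le1/2$ and let $q=1-p$. Define $w(\emptyset)=0$ and
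$w(T)=\max\{q,1-\prod_{\nu\in T}p_\nu\}$ for non-empty $T\subseteq S$, and set
\[
 V=\sum_{i,j}\E\,w(T_i\cap U_j),
\]
where the terms $i=j$ are included. Since $w\le1$, we have $V\le\mu+\Delta_*\le\mu+\Delta$.
Write $H_p(x)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}$, and let $G$ be a standard
normal random variable.

\begin{theorem}\label{th2}
For arbitrary up-sets in a product space as above, and $t=\eps\mu$ with $0\le\eps\le1$, we have
\begin{equation}\label{i3}
 \Pr(X\le\mu-t)\le\exp\left(-\frac{q\mu^2}{pV}H_p\bigl((1-\eps)p\bigr)\right)
 \le\exp\left(-\frac{t^2}{2V}\right)
\end{equation}
and
\begin{equation}\label{i4}
 \Pr(X\le\mu-t)\le\frac{3e^4}{32}\,\Pr\bigl(G\ge t/\sqrt V\bigr).
\end{equation}
\end{theorem}

Suppose that the up-sets are principal, say $A_i=\{\alpha_i\subseteq R\}$, and that all
$p_\nu\le p$. Then
\[
 \E\,w(T_i\cap U_j)=\Pr(A_i\cap A_j)\Bigl(1-\prod_{\nu\in\alpha_i\cap\alpha_j}p_\nu\Bigr)
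 =\Pr(A_i\cap A_j)-\Pr(A_i)\Pr(A_j),
\]
so $V$ is exactly the variance of $X$. This gives the following.

\begin{corollary}\label{cor}
Let the $A_i$ be principal up-sets, let $p_\nu\le1/2$ for all $\nu$, and write
$\sigma^2=\Var(X)$. Then $\Pr(X=0)\le2^{-\mu^2/\sigma^2}$ and, for all $x\ge0$,
\[
 \Pr(X\le\mu-x\sigma)\le\min\bigl\{e^{-x^2/2},\ 5.12\,\Pr(G\ge x)\bigr\}.
\]
\end{corollary}

The theorem of Riordan and Warnke~\cite{RW} is Theorem~\ref{th1} with $\Delta$ in
place of $\Delta_*$ and $1$ in place of the minimum in \eqref{i2}. For principal
up-sets those two bounds are due to Janson, {\L}uczak and Ruci\'nski~\cite{JLR} and
to Janson~\cite{Janson}, respectively.
The closest later result that we know of is that of DeMarco and
Kahn~\cite[Section 4.3]{DK}, who also wrote up-sets as unions and used the events
$D_{ia}^j$. In our notation they showed that
$\Pr(X\le\mu'-\gamma-t)\le\exp(-t^2/(2\overline\Theta))$ for $t\ge0$, where
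\[
 \mu'=\sum_{i,a}\Pr(B_{ia}),\qquad \gamma=\sum_i\sum_{a<b}\Pr(B_{ia}\cap B_{ib})
\]
and $\overline\Theta=\mu'+\sum_i\sum_{j\ne i}\sum_a\Pr(B_{ia}\cap D_{ia}^j)$.
This is effective when an event seldom has two witnesses holding at once.
As $\mu\ge\mu'-\gamma$, $\mu+\Delta_*\le\overline\Theta$ and $\phi(-\eps)\ge\eps^2/2$,
it is implied by \eqref{i2}, which is centred at the true mean however many witnesses
hold. Remark~\ref{r:ex} gives an example where neither earlier bound is of use.

Janson and Warnke~\cite{JW} proved that the exponent in Janson's inequality is
asymptotically correct when $X$ is close to Poisson. For edge counts in hypergraphs
satisfying suitable degree conditions, the logarithmic asymptotics of the lower tail
are studied in~\cite{KS,JPPS,KP}. Our bounds, which are non-asymptotic and need no such
conditions, do not supersede those results.
For sums of independent variables, bounds of the shape \eqref{i3} go back to
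Hoeffding~\cite{Hoeffding}, and missing factors and normal comparisons to
Eaton~\cite{Eaton}, Pinelis~\cite{Pin94,Pin98}, Talagrand~\cite{Tal} and Bentkus~\cite{Bentkus}.

Both proofs condition on the first witness, and compare the resulting distribution of $X$
with the original one using all convex decreasing functions, rather than just
exponentials. The basic correlation step, \eqref{rect} below, adapts the argument
of~\cite{RW}, and the differential inequality for the Laplace transform is
Janson's method~\cite{Janson}. Inequality \eqref{sb} is a weak form of the
bounded size bias condition used in~\cite{GG,AB}.

\begin{proof}[Proof of Theorem~\ref{th1}]
Call a random variable a \emph{count} if it is a finite sum of indicators of members
of $\cI$. If $Y$ is a count, then every event $\{Y>m\}$ is in $\cI$.
Both theorems rest on the following claim. Suppose that $B,C\in\cI$, that
$F=B\setminus C$ has positive probability, and that $Y$ and $Z$ are counts with $Z$
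independent of $B$. Let $Y'$ be independent of everything else, with the distribution
of $Y$ given $F$. Then, for every convex non-increasing $f:\mathbb R\to\mathbb R$,
\begin{equation}\label{claim}
 \E\bigl(f(Y+Z)\mid F\bigr)\ge\E f(Y'+Z).
\end{equation}
Indeed, $F\cap\{Y\le m\}=B\setminus B'$, where $B'=B\cap(C\cup\{Y>m\})\in\cI$.
The event $\{Z\le l\}$ is independent of $B$ and, by \eqref{hyp}, has non-positive
correlation with $B'\subseteq B$. Subtracting, and dividing by $\Pr(F)$, we find that
\begin{equation}\label{rect}
 \Pr(Y\le m,\ Z\le l\mid F)\ge\Pr(Y'\le m)\Pr(Z\le l).
\end{equation}
Let $r$ be an integer bounding $Y$ and $Z$. For $y,z\in\{0,\ldots,r\}$ we have
\[
 f(y+z)=f(y+r)+\sum_{l=0}^{r-1}\bigl(f(y+l)-f(y+l+1)\bigr)\ind_{\{z\le l\}}.
\]
Each difference here is a non-negative, non-increasing function of $y$, and hence a
non-negative combination of the indicators $\ind_{\{y\le m\}}$, $0\le m\le r$.
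The term $f(y+r)$ contributes equally to the two sides of \eqref{claim}, so
\eqref{rect} proves the claim.

We also need an observation from~\cite{RW}. If $B\in\cI$ is independent of each of
$C,C'\in\cI$, then $\Cov(\ind_B,\ind_{C\cap C'})$ and $\Cov(\ind_B,\ind_{C\cup C'})$
are non-negative and have sum zero, so both vanish. By induction, $B$ is independent of
any event built by finite unions and intersections from members of $\cI$ that are
each independent of $B$.

Now fix $(i,a)$ with $\Pr(F_{ia})>0$. Let $Y_{ia}=1+\sum_{j\ne i}\ind_{D_{ia}^j}$,
and let $Z_{ia}$ be the number of $j\ne i$ for which some witness of $A_j$
independent of $B_{ia}$ holds. These are counts, $Z_{ia}$ is independent of $B_{ia}$
by the observation, and
\[
 Z_{ia}\le X\le Y_{ia}+Z_{ia}.
\]
Thus, for $f$ convex and non-increasing, \eqref{claim} gives
\[
 \E\bigl(f(X)\mid F_{ia}\bigr)\ge\E f(Y_{ia}'+Z_{ia})\ge\E f(Y_{ia}'+X).
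\]
Since $X=\sum_{i,a}\ind_{F_{ia}}$, multiplying by $\Pr(F_{ia})$ and summing yields
\begin{equation}\label{sbK}
 \E\bigl(Xf(X)\bigr)\ge\mu\,\E f(X+K),
\end{equation}
where $K$ is independent of $X$ and is distributed as the mixture of the $Y_{ia}'$ with
weights $\Pr(F_{ia})/\mu$. Note that $K$ is a positive integer with mean $d=1+\Delta_*/\mu$.

Let $\Psi(s)=\E e^{-sX}$. With $f(x)=e^{-sx}$, inequality \eqref{sbK} says that
$-(\log\Psi)'(s)\ge\mu\E e^{-sK}$ for $s\ge0$. Integrating over $[0,\infty)$,
\begin{equation}\label{harm}
 \Pr(X=0)\le\exp\bigl(-\mu\E(1/K)\bigr).
\end{equation}
As $(K-1)(K-2)\ge0$ we have $1/K\ge(3-K)/2$, and \eqref{i1} follows.

For \eqref{i2}, put $W=X/d$, so that $\E(W)=\lambda$. By \eqref{sbK} and Jensen's inequality,
\begin{equation}\label{sb}
 \E\bigl(Wf(W)\bigr)\ge\lambda\,\E f(W+1)
\end{equation}
for all convex non-increasing $f$. Taking exponentials and integrating as before gives
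\begin{equation}\label{lap}
 \E e^{-sW}\le\exp\bigl(-\lambda(1-e^{-s})\bigr)\qquad\hbox{for all }s\ge0.
\end{equation}
Letting $s\to\infty$ settles the case $\eps=1$, and the case $\eps=0$ is trivial.
Otherwise, set $y=(1-\eps)\lambda$ and $s=-\log(1-\eps)$. For $0\le\eta\le s$,
\eqref{lap} implies that
\begin{equation}\label{tilt}
 \E e^{-(s-\eta)(W-y)}\le\exp\bigl(-\phi(-\eps)\lambda+y(e^\eta-1-\eta)\bigr).
\end{equation}
With $\eta=0$, Markov's inequality gives $\Pr(W\le y)\le e^{-\phi(-\eps)\lambda}$.

It remains to gain the factor $4/(\eps\sqrt y)$, so we may assume that $\eps\sqrt y\ge1$.
We apply \eqref{sb} to the convex decreasing function
\[
 f(x)=\log\bigl(1+e^{-s(x-y)}\bigr).
\]
Writing $z=e^{-s(x-y)}$, we have
\[
 \lambda f(x+1)-yf(x)=y\int_0^z\left(\frac1{1+(1-\eps)u}-\frac1{1+u}\right)du
 \ge\eps y\int_0^z\frac{u\,du}{(1+u)^2}.
\]
The last integral is always non-negative, and is at least $\log2-1/2$ when $x\le y$.
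Hence, by \eqref{sb},
\begin{equation}\label{gain}
 (\log2-1/2)\,\eps y\,\Pr(W\le y)\le\E\bigl((W-y)f(W)\bigr).
\end{equation}
Take $\eta=y^{-1/2}$, so that $\eta\le\eps\le\min\{s,1\}$ and $y(e^\eta-1-\eta)\le e-2$.
Writing $u_+=\max\{u,0\}$, and using $\log(1+z)\le z$ and $u_+\le e^{\eta u-1}/\eta$, we have
\[
 (x-y)f(x)\le e^{-1}\sqrt y\,e^{-(s-\eta)(x-y)}.
\]
So, by \eqref{tilt}, the right-hand side of \eqref{gain} is at most
$e^{e-3}\sqrt y\,e^{-\phi(-\eps)\lambda}$.
Since $e^{e-3}/(\log2-1/2)=3.90\ldots<4$, this proves \eqref{i2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
In the previous proof we discarded everything that depends on the first witness.
Here we resample that witness instead, and lose only what uses an element that disappears.

Fix $(i,a)$, and write $\alpha=\alpha_{ia}$ and $F=F_{ia}$. Then $\Pr(F)>0$, since $F$
holds when $R=\alpha$. Set
\[
 v=v_{ia}=\sum_j\E\bigl(w(\alpha\cap U_j)\mid F\bigr)>0,
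\]
and note that $\sum_{i,a}\Pr(F_{ia})v_{ia}=V$. We shall show that if $h$ is convex and
non-increasing, and $0<\kappa\le q$, then
\begin{equation}\label{aim}
 \E h(X)\le\E\bigl((1-\kappa)h(X)+\kappa h(X-v/\kappa)\bigm| F\bigr).
\end{equation}

For a fixed $\beta\subseteq\alpha$, let $Y_\beta$ be the number of $j$ with
$U_j\cap\beta\ne\emptyset$, and $Z_\beta$ the number of $j$ with
$(R\cup\alpha)\setminus\beta\in A_j$. Both are counts, and $Z_\beta$ is determined by
$R\setminus\alpha$, so it is independent of $B_{ia}$.
If $A_j$ holds and $U_j$ misses $\beta$, then $R\setminus\beta\in A_j$. Hence
$X\le Y_\beta+Z_\beta$. Let $\delta(\beta)=\E(Y_\beta\mid F)$. Applying \eqref{claim} with
$f(x)=h(x-\delta(\beta))$, and then Jensen's inequality, we obtain
\begin{equation}\label{beta}
 \E\bigl(h(X-\delta(\beta))\mid F\bigr)\ge\E h\bigl(Z_\beta+Y_\beta'-\delta(\beta)\bigr)\ge\E h(Z_\beta).
\end{equation}

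Now choose $\beta$ at random, independently of $R$, by including each $\nu\in\alpha$
independently with probability $1-p_\nu$. Then $(R\cup\alpha)\setminus\beta$ has the
distribution of $R$, so the average of the right-hand side of \eqref{beta} is $\E h(X)$.
A given $T\subseteq\alpha$ meets $\beta$ with probability $1-\prod_{\nu\in T}p_\nu\le w(T)$,
so $\E\delta(\beta)\le v$. Also, $w\ge q\ge\kappa$ on non-empty sets, so
$0\le\delta(\beta)\le v/\kappa$. For each $x$, convexity gives
\[
 h(x-\delta(\beta))\le h(x)+\frac{\kappa\delta(\beta)}{v}\bigl(h(x-v/\kappa)-h(x)\bigr),
\]
and the final bracket is non-negative. Averaging \eqref{beta} over $\beta$ therefore
proves \eqref{aim}.

To deduce \eqref{i3}, take $\kappa=q$ and $h(x)=e^{-sx}$ with $s\ge0$. Then \eqref{aim} reads
$\E(e^{-sX}\mid F)\ge\Psi(s)/(p+qe^{sv/q})$. Since $q\ge p$, the function
$1/(p+qe^x)$ is convex on $[0,\infty)$. So, with $b=V/(q\mu)$,
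\[
 -(\log\Psi)'(s)\ge\sum_{i,a}\frac{\Pr(F_{ia})}{p+qe^{sv_{ia}/q}}\ge\frac{\mu}{p+qe^{sb}}.
\]
Integration gives $\Psi(s)\le(q+pe^{-sb})^N$, where $N=\mu/(pb)=q\mu^2/(pV)$.
By Markov's inequality, writing $\theta=sb$,
\[
 \Pr\bigl(X\le(1-\eps)\mu\bigr)\le\inf_{\theta\ge0}\Bigl(e^{\theta(1-\eps)p}(q+pe^{-\theta})\Bigr)^N
 =e^{-NH_p((1-\eps)p)}.
\]
Finally, $H_p(p)=H_p'(p)=0$ and $H_p''(x)=1/(x(1-x))\ge1/(pq)$ on $(0,p]$. Thus
$H_p((1-\eps)p)\ge\eps^2p/(2q)$, which is the second inequality in \eqref{i3}.

For \eqref{i4} we take $\kappa=1/2$. Fix a real number $c$, write $u=c-x$, and let
$h(x)=u^2(u-3v)_+$, a convex non-increasing function of $x$. Then
\begin{equation}\label{cubic}
 u_+^3-3vu_+^2\le h(x)\qquad\hbox{and}\qquad h(x)+h(x-2v)\le2u_+^3.
\end{equation}
The first inequality is immediate. For the second, $h(x-2v)=(u+2v)^2(u-v)_+$, so the
left-hand side vanishes if $u\le v$, while the right-hand side exceeds the left by
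$(u-2v)^2(u+v)$ if $v\le u\le3v$, and by $4v^3$ if $u\ge3v$.
From \eqref{aim} and \eqref{cubic},
\[
 \E(c-X)_+^3-3v_{ia}\E(c-X)_+^2\le\E\bigl((c-X)_+^3\mid F_{ia}\bigr).
\]
Multiplying by $\Pr(F_{ia})$ and summing gives
$\E\bigl((\mu-X)(c-X)_+^3\bigr)\le3V\E(c-X)_+^2$.
In terms of $\xi=(\mu-X)/\sqrt V$, this says that
\begin{equation}\label{stein}
 \E\bigl(\xi(\xi-c)_+^3\bigr)\le3\E(\xi-c)_+^2\qquad\hbox{for every real }c.
\end{equation}

We now use the standard Gaussian interpolation. Take $G$ independent of $\xi$, and let
$M=\xi\cos\theta+G\sin\theta-c$, where $0<\theta<\pi/2$. Integration by parts gives
$\E(GM_+^3)=3\sin\theta\,\E M_+^2$, while \eqref{stein}, applied conditionally on $G$, gives
$\E(\xi M_+^3)\le3\cos\theta\,\E M_+^2$. Hence
\[
 \frac{d}{d\theta}\E M_+^4=4\cos\theta\,\E(GM_+^3)-4\sin\theta\,\E(\xi M_+^3)\ge0,
\]
and so
\begin{equation}\label{four}
 \E(\xi-c)_+^4\le\E(G-c)_+^4\qquad\hbox{for every real }c.
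\end{equation}

The passage from such a moment comparison to a tail comparison is due to
Pinelis~\cite{Pin98}; we include the short argument. The function $Q(x)=\Pr(G\ge x)$
is log-concave. So, given $x$ and writing $\tau=-Q'(x)/Q(x)>0$, we have
$Q(z)\le Q(x)e^{-\tau(z-x)}$ for all $z$. With $c=x-4/\tau$, Markov's inequality and
\eqref{four} show that
\begin{align*}
 \Pr(\xi\ge x)&\le(\tau/4)^4\int_0^\infty4u^3Q(c+u)\,du\\
 &\le(\tau/4)^4e^4Q(x)\int_0^\infty4u^3e^{-\tau u}\,du=\frac{3e^4}{32}Q(x).
\end{align*}
Taking $x=t/\sqrt V$ gives \eqref{i4}.
\end{proof}

\begin{remark}\label{r:ex}
The gain from replacing $\Delta$ by $\Delta_*$ can be large. Let $A_i$ be the event
that vertex $i$ of the random graph $G(n,\rho)$ lies in a triangle. Every two of these
events are dependent, so $\mu+\Delta=\E(X^2)\ge\mu^2$, and the tail bound of~\cite{RW}
is never below $1/e$. Take the triangles through $i$ as the witnesses of $A_i$.
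Given that a particular triangle is the first one present, the other edges are conditioned
on a down-set. By Harris's Lemma, any further vertex is then joined to two vertices of this
triangle with probability at most $3\rho^2$. Hence $\mu+\Delta_*\le(3+3n\rho^2)\mu$, and
\[
 \Pr\bigl(X\le(1-\eps)\mu\bigr)\le\exp\left(-\frac{\phi(-\eps)\mu}{3+3n\rho^2}\right).
\]
For $\rho=cn^{-2/3}$ and fixed $c,\eps>0$ the exponent is of order $n$. With the same
witnesses, $\mu'=(c^2/2+o(1))n$ and $\gamma=(c^4/8+o(1))n$, so the bound of~\cite{DK}
says nothing once $c>2$.

Nor is there any penalty for large witnesses. In bond percolation on any finite graph,
let $A_i$ be the event that the cluster $C_i$ of vertex $i$ has at least $r\ge2$ vertices.
If $T_i$ meets $U_j$ then $j\in C_i$, so $\mu+\Delta_*\le\sum_i\E(|C_i|\ind_{A_i})$.
\end{remark}

\begin{remark}
As a function of $\mu$, $\Delta_*$ and $\eps$, the bound \eqref{i2} is best possible up
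to a factor of $60$ whenever $d=1+\Delta_*/\mu$ and $y=(1-\eps)\lambda$ are integers.
Take $n$ independent events of probability $\lambda/n$, each listed $d$ times and each
its own witness. This gives the required $\mu$ and $\Delta_*$, and $X/d$ converges in
distribution as $n\to\infty$ to a Poisson variable $P$ with mean $\lambda$.
If $y=0$ then \eqref{i2} is attained in the limit. If $y\ge1$ then
$\Pr(P=y)\ge e^{-\phi(-\eps)\lambda}/(e\sqrt y)$ by Stirling's formula. With
$L=\min\{1/\eps,\sqrt y\}$, for integers $0\le j\le L/2$ we have
\[
 \frac{\Pr(P=y-j)}{\Pr(P=y)}\ge1-j\eps-\frac{j^2}{2y}\ge\frac38.
\]
So $\Pr(P\le y)\ge\frac{3L}{16e\sqrt y}e^{-\phi(-\eps)\lambda}$, whereas the minimum in
\eqref{i2} is at most $4L/\sqrt y$.
Similarly, if $X$ is a sum of $n$ coordinates with all $p_\nu=p$, then the first
inequality in \eqref{i3} is the Chernoff bound, with equality at $\eps=1$.
\end{remark}

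\begin{remark}
If $X$ counts the copies in $G(n,1/2)$ of a fixed graph with at least one edge, then
pairs of copies sharing exactly one edge dominate both $\sigma^2$ and $\mu+\Delta$, so
$\sigma^2\sim(\mu+\Delta)/2$. Thus Corollary~\ref{cor} asymptotically doubles the exponent
in Janson's bound $\exp(-t^2/(2(\mu+\Delta)))$.

Neither hypothesis of the corollary can be dropped. If $X$ is binomial with parameters
$n$ and $\rho>1/2$, and $1/2\le x<\rho$, then $\Pr(X\le xn)=e^{-nH_\rho(x)+o(n)}$, and
$H_\rho(x)<(\rho-x)^2/(2\rho(1-\rho))$. If $X$ is the indicator of the single up-set
$\{R\ne\emptyset\}$, with $|S|=m$ and all $p_\nu=1/2$, then $\Pr(X=0)=2^{-m}$ although
$\mu^2/\sigma^2=2^m-1$. So for general up-sets $V$ cannot be replaced by any constant
multiple of the variance.
\end{remark}

\begin{remark}
The tail bounds also apply to $X=\sum_ic_i\ind_{A_i}$ with $c_i>0$ and $\mu=\E(X)$.
In \eqref{i2} one replaces $\mu+\Delta_*$ by
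\[
 \sum_ic_i^2\Pr(A_i)+\sum_i\sum_{j\ne i}c_ic_j\sum_a\Pr(F_{ia}\cap D_{ia}^j),
\]
and in Theorem~\ref{th2} one takes $V=\sum_{i,j}c_ic_j\E\,w(T_i\cap U_j)$.
For integer weights this follows by listing $A_i$ exactly $c_i$ times; the general
case follows by scaling and approximating the weights from below. In particular,
Corollary~\ref{cor} holds for every non-constant polynomial with non-negative coefficients
in independent Bernoulli variables with means in $(0,1/2]$, whatever its degree.
\end{remark}

\end{document}
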